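\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title[Fluctuations of range on graphs]{Fluctuations of the range of random walk on graphs with spectral dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove second-order limit theorems for the range of random walk on graphs whose return probabilities are uniformly of order $n^{-d/2}$, for any real $d\ge2$. No homogeneity is assumed, and the range is centered by the sum of the escape probabilities along the path. If $2\le d<3$, then along every scaling limit of the walk and its heat kernel the centered range converges to a renormalized self-intersection local time. If $d\ge3$, it always satisfies a self-normalized central limit theorem. The proofs rest on an exact formula for the mean square of the centered range, valid for every Markov chain.

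In particular, Le Gall's theorem on $\Z^2$ extends to all stationary ergodic uniformly elliptic conductances, with the usual centering under a logarithmic mixing condition. It also extends, along subsequences, to fractal graphs with spectral dimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The range $R_n$ of a random walk counts the distinct sites among its first $n$ positions. On $\Z^d$, $d\ge2$, the law of large numbers is due to Dvoretzky and Erd\H{o}s \cite{DE}. The fluctuations are Gaussian for $d\ge3$, by Jain and Orey \cite{JO} and Jain and Pruitt \cite{JP}. For the simple random walk on $\Z^2$, Le Gall \cite{L} proved that
\begin{equation}\label{LG}
\frac{(\log n)^2}{n}\,(R_n-E[R_n])\Longrightarrow-2\pi^2\gamma,
\end{equation}
where $\gamma$ is the renormalized self-intersection local time of planar Brownian motion on $[0,1]$. Le Gall and Rosen \cite{LR} treated stable walks. These works use the fact that the ranges over disjoint time intervals have independent sizes.

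On a general graph this independence is lost, and the known results are of first order. Almost sure upper and lower bounds were obtained for transient graphs in \cite{O14,KN,O26}, and for graphs with spectral dimension two by Okamura \cite{O19}. He showed that $E[R_n]\log n/n$ may oscillate, and he pointed out that Le Gall's variance estimate does not carry over directly \cite[Remark 3.4(iv)]{O19}. The closest second-order result on an inhomogeneous space that we know is that of Chavel, Feldman and Rosen \cite{CFR}, for thin Wiener sausages on smooth surfaces. There the space is asymptotically Euclidean at the scale of the sausage, which is not true of a graph.

We show that the second-order theory survives without homogeneity, once the mean is replaced by an explicit additive functional of the walk. The size of the fluctuations then depends only on the spectral dimension $d$. They are given by self-intersections if $2\le d<3$, and are Gaussian after self-normalization if $d\ge3$. A random centering cannot be avoided in general; see Section \ref{twophase}.

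Our main tool is an integration by parts formula in which the derivative is the insertion of a loop into the path. It gives an exact variance identity, which replaces independence throughout. That biasing by a local time adds an independent loop is familiar from isomorphism theorems; see \cite{LJ}. The use of size biasing in Stein's method is also classical \cite{GR}. Renormalization at a geometric time follows Dynkin \cite{Dy}, and Step 1 in the proof of Proposition \ref{approx} is a discrete relative of Rosen's Tanaka formula \cite{Ro}. We have not found the identity of Theorem \ref{identity} in the literature.

\subsection{Framework and main results}

Let $(S_k,P^x)$ be a Markov chain on a countable set $V$, and put $p_k(x,y):=P^x(S_k=y)$. It is convenient to write
\[ \cR_k:=\{S_0,\dots,S_{k-1}\},\qquad R_k:=|\cR_k|. \]
For real $n\ge1$ let $\rho_n:=1-1/n$. Let $\zeta_n$ be independent of the chain, with $P(\zeta_n>k)=\rho_n^k$ for $k\ge0$. Define
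\[ G_n(x,y):=\sum_{k\ge0}\rho_n^kp_k(x,y),\qquad e_n(x):=\frac1{G_n(x,x)},\qquad F_n(x,y):=G_n(x,y)e_n(y). \]
Thus $e_n(x)$ is the probability of not returning to $x$ before $\zeta_n$, and $F_n(x,y)=P^x(y\in\cR_{\zeta_n})$. Let
\[ K_n(x,y):=F_n(x,y)F_n(y,x)\quad(x\ne y),\qquad K_n(x,x):=1-e_n(x). \]
The centering, the centered range and the normalization are
\[ A^n_k:=\sum_{i<k}e_n(S_i),\qquad Z^n_k:=A^n_k-R_k,\qquad Q^n_k:=\sum_{x,y\in\cR_k}K_n(x,y). \]

\begin{Thm}[Variance identity]\label{identity}
Consider any Markov chain on $V$. Let $n\ge1$ and $\zeta=\zeta_n$. For bounded $f:V\to\R$ put
$Z[f]:=\sum_{i<\zeta}f(S_i)e_n(S_i)-\sum_{x\in\cR_\zeta}f(x)$.
Then, for all $o,z\in V$, we have $E^o[Z[f];S_{\zeta-1}=z]=0$ and
\[ E^o\big[Z[f]^2;S_{\zeta-1}=z\big]=E^o\Big[\sum_{x,y\in\cR_\zeta}K_n(x,y)f(x)f(y);S_{\zeta-1}=z\Big]. \]
In particular, $E^o[Z^n_\zeta]=0$ and $E^o[(Z^n_\zeta)^2]=E^o[Q^n_\zeta]$.
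\end{Thm}

In the remaining results, $S$ is the random walk on a weighted graph. That is, $p_1(x,y)=c_{xy}/m(x)$, where $c_{xy}=c_{yx}\ge0$, and $m(x):=\sum_yc_{xy}$ is assumed to be bounded away from $0$ and $\infty$. This includes the simple random walk on a connected graph with bounded degrees. Long jumps are allowed.

\begin{Def}
Let $d\ge2$ be real. Condition $(U_d)$ holds if there is $C$ such that
\[ C^{-1}k^{-d/2}\le p_{2k}(x,x)\le Ck^{-d/2},\qquad x\in V,\ k\ge1. \]
We then put $\ell_n:=1+\log n$ if $d=2$, $\ell_n:=1$ if $d>2$, and
\[ \sigma_n:=\begin{cases} n^{2-d/2}/\ell_n^{2}, & 2\le d<3,\\ \sqrt{n(1+\log n)}, & d=3,\\ \sqrt n, & d>3.\end{cases} \]
\end{Def}

Condition $(U_2)$ is the uniform weak recurrence of \cite{O19}, and in this case $\sigma_n\sim n/(\log n)^2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to constants. Unless indicated otherwise, these depend only on $d$ and on the bounds for $m$ and in $(U_d)$. We write $\|\cdot\|_2$ for the norm of $L^2(P^o)$, where $o$ is arbitrary.

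\begin{Thm}[Size of the fluctuations]\label{size}
Assume $(U_d)$.\\
(i) $\|Z^n_{\zeta_n}\|_2\asymp\sigma_n$ for $n\ge2$.\\
(ii) For integers $a\ge0$ and $1\le k\le n$,
\[ \|Z^n_{a+k}-Z^n_a\|_2\lesssim\sigma_k\log^2\Big(e+\frac{n+a}k\Big). \]
In particular, $\|R_n-A^n_n\|_2\lesssim\sigma_n$.\\
(iii) $R_n/A^n_n\to1$, $P^o$-a.s.
\end{Thm}

For $d<3$, condition $(U_d)$ alone implies that $Z^n$ is close to a mollified count of self-intersections; see Proposition \ref{approx}. To state a limit law we need a limit of the walk.

\begin{Def}\label{SL}
Let $M$ be a metric space with compact closed balls, $\iota_n:V\to M$ and $o_n\in V$. These give a \emph{scaling limit} along a sequence of integers $n\to\infty$ if the following hold.\\
(S1) Under $P^{o_n}$, the process $X^n_t:=\iota_n(S_{\lfloor nt\rfloor})$ converges in law to a process $X$ in the Skorokhod topology.\\
(S2) $n^{-d/2}\sum_xm(x)\delta_{\iota_n(x)}$ converges vaguely to a Radon measure $\mu$ with full support.\\
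(S3) There is a continuous function $h$ on $(0,\infty)\times M^2$ such that
\[ n^{d/2}\,\frac{p_{\lfloor nt\rfloor}(x,y)+p_{\lfloor nt\rfloor+1}(x,y)}{2m(y)}-h_t(\iota_n(x),\iota_n(y))\to0, \]
uniformly while $(t,\iota_n(x),\iota_n(y))$ stays in a compact set.\\
(S4) With $\theta_n:=\ell_n^2\,m\,e_n^2$, the measures $n^{-d/2}\sum_x\theta_n(x)m(x)\delta_{\iota_n(x)}$ converge vaguely to $\theta\mu$ for some function $\theta$.
\end{Def}

Under $(U_d)$ we have $\theta_n\asymp1$. So, given (S2), condition (S4) always holds along a further subsequence, with $\theta\asymp1$. For $0<\delta<1$, define an approximate identity and a counterterm by
\[ g_\delta(x,y):=\int_0^\infty\delta^{-1}e^{-r/\delta}h_r(x,y)\,dr,\qquad \beta_\delta(x):=\int_0^\infty(e^{-r}-e^{-r/\delta})h_r(x,x)\,dr. \]
The mollified renormalized self-intersection local time of $X$ is
\begin{equation}\label{Gamma}
\Gamma^\delta_t:=\int_0^t\theta(X_s)\Big(\int_s^tg_\delta(X_s,X_u)\,du-\beta_\delta(X_s)\Big)ds.
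\end{equation}

\begin{Thm}\label{LeGall}
Assume $(U_d)$ with $2\le d<3$, and consider any scaling limit. As $\delta\to0$, $\Gamma^\delta_t$ converges in $L^1$ to a limit $\Gamma_t$. The process $\Gamma$ has a continuous version and is not deterministic. Jointly with $X^n\Rightarrow X$, we have the functional convergence
\[ \Big(\frac{R_{\lfloor nt\rfloor}-A^n_{\lfloor nt\rfloor}}{\sigma_n}\Big)_{t\ge0}\Longrightarrow(-\Gamma_t)_{t\ge0}. \]
\end{Thm}

No rate of convergence is required in Definition \ref{SL}, so the theorem applies to environments which are merely ergodic. Let $\bP$ be a stationary ergodic law of nearest-neighbor conductances on $\Z^2$, with values in a compact subset of $(0,\infty)$. The quenched invariance principle holds with a deterministic nondegenerate covariance $\Sigma$ \cite{Bo,Bi}. Put $\kappa:=2\pi\sqrt{\det\Sigma}$. Let $\alpha(r)$ be the supremum of $|\bP(H\cap H')-\bP(H)\bP(H')|$ over events $H,H'$ determined by the conductances in $x+[-r,r]^2$ and $y+[-r,r]^2$ respectively, where $|x-y|_\infty\ge3r$.

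\begin{Thm}\label{RCM}
(i) For $\bP$-almost every environment, under $P^0$,
\[ \frac{(\log n)^2}n\,(R_n-A^n_n)\Longrightarrow-2\pi\kappa\gamma+\kappa(1-C_E), \]
where $C_E$ is Euler's constant.\\
(ii) If $\alpha(r)=o((\log r)^{-2})$, then the law under $P^0$ of
\[ \frac{(\log n)^2}n\,(R_n-E^0[R_n]) \]
converges weakly, in $\bP$-probability, to that of $-2\pi\kappa\gamma$. The same holds with $\bE E^0[R_n]$ in place of $E^0[R_n]$.
\end{Thm}

For constant conductances $\kappa=\pi$, and (ii) is \eqref{LG}. In the remaining dimensions no scaling limit is needed.

\begin{Thm}[Central limit theorem]\label{CLT}
Assume $(U_d)$ with $d\ge3$, and let $o_n\in V$ be arbitrary. Under $P^{o_n}$, the sequence $\log(Q^n_n/\sigma_n^2)$, $n\ge2$, is tight, and
\[ \frac{R_n-A^n_n}{\sqrt{Q^n_n}}\Longrightarrow N(0,1). \]
\end{Thm}

Sections 2 to 6 prove the five theorems in the order stated. Section 7 treats fractal graphs, and gives a graph on which no deterministic centering works.

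\section{Proof of Theorem \ref{identity}}

We drop the index $n$. A finite path $\omega=(\omega_0,\dots,\omega_k)$ has length $|\omega|=k$ and weight $W(\omega):=\rho^k\prod_{i=1}^kp_1(\omega_{i-1},\omega_i)$. If $\omega_0=o$, then $\mathbf S:=(S_0,\dots,S_{\zeta-1})$ equals $\omega$ with probability $W(\omega)/n$. Write $\cR:=\cR_\zeta$.

The formula $\nu_x(\lambda):=e(x)W(\lambda)$ defines a probability measure on the loops $\lambda$ from $x$ to $x$, the loop of length zero included. If $\omega$ visits $x$, let $\omega\oplus_x\lambda$ be the path obtained by inserting $\lambda$ at the first visit.

\begin{Lem}[Loop insertion]\label{insertion}
If $f$ is bounded and $\Psi(\omega)$ grows at most polynomially in $|\omega|$, then
\[ E^o\big[Z[f]\Psi(\mathbf S)\big]=E^o\Big[\sum_{x\in\cR}f(x)\int\big(\Psi(\mathbf S\oplus_x\lambda)-\Psi(\mathbf S)\big)\,\nu_x(d\lambda)\Big]. \]
\end{Lem}

\begin{proof}
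Send $(\omega,\lambda)$ to $(\omega\oplus_x\lambda,i)$, where $i$ is the time at which the inserted loop ends. This is a bijection onto the pairs $(\omega',i)$ with $\omega'_i=x$. Its inverse removes the part of $\omega'$ between the first visit to $x$ and time $i$. Since $W(\omega\oplus_x\lambda)=W(\omega)W(\lambda)$, for $\Psi\ge0$ we get
\[ E^o\Big[e(x)\sum_{i<\zeta}1_{\{S_i=x\}}\Psi(\mathbf S)\Big]=E^o\Big[1_{\{x\in\cR\}}\int\Psi(\mathbf S\oplus_x\lambda)\,\nu_x(d\lambda)\Big]. \]
The sum over $x$ is at most $E^o[\zeta\Psi(\mathbf S)]<\infty$, so the formula extends to general $\Psi$. Subtract $E^o[1_{\{x\in\cR\}}\Psi(\mathbf S)]$, multiply by $f(x)$, and sum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Let $[\lambda]:=\{\lambda_1,\dots,\lambda_{|\lambda|}\}$. For all $x,y$,
\begin{equation}\label{two}
\nu_x(y\in[\lambda])=K(x,y)=e(y)\int\sum_{i=1}^{|\lambda|}1_{\{\lambda_i=y\}}\,\nu_x(d\lambda).
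\end{equation}
Indeed, for $y\ne x$ the left side is $e(x)F(x,y)G(y,x)$, by splitting at the first visit to $y$, and the right side is $e(y)e(x)G(x,y)G(y,x)$. For $y=x$ the two sides are $1-e(x)$ and $e(x)(G(x,x)-1)$.

Insertion does not change the endpoint of a path. So Lemma \ref{insertion} with $\Psi=1_{\{S_{\zeta-1}=z\}}$ gives the first assertion. Inserting $\lambda$ changes $Z[f]$ by
\[ \sum_{i=1}^{|\lambda|}f(\lambda_i)e(\lambda_i)-\sum_{y\in[\lambda]\setminus\cR}f(y). \]
By \eqref{two}, the $\nu_x$-mean of this is $\sum_{y\in\cR}K(x,y)f(y)$. Lemma \ref{insertion} with $\Psi=Z[f]1_{\{S_{\zeta-1}=z\}}$ now gives the second assertion.
\end{proof}

\section{Self-intersections and proof of Theorem \ref{size}}

From now on $(U_d)$ is in force. If $d>3$, the only lower bound that we use is $p_2(x,x)\gtrsim1$, and $\sigma_n$ does not depend on $d$. If $d\ge4$ we may therefore replace $d$ by $7/2$, and so we assume $d<4$. Put
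\[ b_n:=n^{2-d/2}/\ell_n^2,\qquad v_n:=\sigma_n^2\ell_n/n. \]
Then $b_n\le\sigma_n$, with equality for $d<3$, and $b_n=o(\sigma_n)$ for $d\ge3$. For real $L,k\ge1$ let
\[ s(L,k):=\frac1{\ell_L\ell_k}\sum_{i,j\ge0}\rho_L^i\rho_k^j(1+i+j)^{-d/2}. \]
The sum of $\rho_k^j(1+i+j)^{-d/2}$ over $j$ is $\lesssim(1+i)^{1-d/2}\log(e+k/(1+i))$. Hence
\begin{equation}\label{s}
s(L,k)=s(k,L)\lesssim\frac{L^{2-d/2}\log(ek/L)}{\ell_L\ell_k},\qquad L\le k.
\end{equation}

\begin{Lem}\label{green}
The following hold uniformly in $x,y$.\\
(i) $e_n(x)\asymp1/\ell_n$, $F_n(x,y)\asymp F_n(y,x)$ and $\sum_yF_n(x,y)\asymp n/\ell_n$. If $n\ge2$, then $K_n(x,y)\asymp F_n(x,y)^2$.\\
(ii) $\sum_yF_L(x,y)F_k(x,y)\lesssim s(L,k)$. In particular $\sum_yF_n(x,y)^2\lesssim b_n$, and the reverse inequality holds if $d\le3$.\\
(iii) $\sum_yF_n(x,y)^3\asymp v_n$.\\
(iv) For $k\le n$, we have $G_n(x,x)-G_k(x,x)\lesssim k^{1-d/2}\log(en/k)$, and so $0\le e_k(x)-e_n(x)\lesssim k^{-1}b_k\log(en/k)$.
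\end{Lem}

\begin{proof}
Reversibility and the Cauchy--Schwarz inequality give
\[ \sum_yp_i(x,y)p_j(x,y)\asymp p_{i+j}(x,x),\qquad p_k(x,y)\lesssim(1+k)^{-d/2}. \]
Together with $G_n(x,x)\ge1+\rho_n^2p_2(x,x)$, these imply (i) and the upper bounds in (ii). For $i\le j\le k$,
\begin{equation}\label{triple}
\sup_x\sum_yp_i(x,y)p_j(x,y)p_k(x,y)\lesssim(1+j)^{-d/2}(1+k)^{-d/2}.
\end{equation}
Thus $\sum_yG_n(x,y)^3\lesssim\sum_k\rho_n^k(1+k)^{2-d}\lesssim\ell_n^3v_n$.

The lower bounds follow from $F_n(x,x)=1$ if $d>3$ or $n<2$. Otherwise let $H_L(y):=\sum_{L\le j<2L}p_{2j}(x,y)$. Then $G_n(x,\cdot)\gtrsim\sum_LH_L$, where $L$ runs over the powers of two up to $n$. We have $\sum_yH_L=L$ and $\sum_yH_L^2\gtrsim L^{2-d/2}$, so $\sum_yH_L^3\gtrsim L^{3-d}$ by Cauchy--Schwarz. Summing over $L$ gives both lower bounds.

Assertion (iv) follows from $\rho_n^j-\rho_k^j\le\min(1,j/k)\rho_n^{j-1}$ for $j\ge1$.
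\end{proof}

By the strong Markov property and the lack of memory of $\zeta_n$,
\begin{equation}\label{multi}
P^o(x_1,\dots,x_r\in\cR_{\zeta_n})\le\sum_\pi F_n(o,x_{\pi(1)})\prod_{i=2}^rF_n(x_{\pi(i-1)},x_{\pi(i)}),
\end{equation}
where $\pi$ runs over the permutations. Each single term is a lower bound. Next, let
\[ I(a,t):=|\cR_a\cap\{S_a,\dots,S_{a+t-1}\}|. \]
If $Z^n_{a,t}$ denotes $Z^n_t$ computed for the walk $(S_{a+i})_{i\ge0}$, then
\begin{equation}\label{split}
Z^n_{a+t}-Z^n_a=Z^n_{a,t}+I(a,t).
\end{equation}

\begin{Prop}\label{inter}
For $a\ge0$ and real $k\ge1$, we have $\|I(a,\zeta_k)\|_2\lesssim b_k\log^2(e+a/k)$. If $k$ is an integer, the same bound holds for $I(a,k)$.
\end{Prop}

\begin{proof}
For each power of two $L\le a$, let $\Lambda_L:=\{S_i:i\ge0,\ a-2L<i\le a-L\}$. These sets cover $\cR_a$. Let $I_L:=|\Lambda_L\cap\{S_a,\dots,S_{a+\zeta_k-1}\}|$. By \eqref{multi},
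\[ E^o[I_L^2]\le2E^o\Big[\sum_{x,y\in\Lambda_L}F_k(S_a,x)F_k(x,y)\Big]. \]
The walk up to time $a-L$ determines $\Lambda_L$. Given this part of the walk, the mean of $F_k(S_a,x)$ is
\[ \lesssim\ell_k^{-1}\sum_j\rho_k^j(1+L+j)^{-d/2}\lesssim(\ell_L/L)\,s(L,k). \]
Since $P(\zeta_L\ge L)\ge1/e$, \eqref{multi} and Lemma \ref{green} give
\[ E^o\Big[\sum_{x,y\in\Lambda_L}F_k(x,y)\Big]\lesssim\sup_z\sum_{x,y}F_L(z,x)F_L(x,y)F_k(x,y)\lesssim(L/\ell_L)\,s(L,k). \]
Hence $\|I_L\|_2\lesssim s(L,k)$. By \eqref{s}, this is $\lesssim b_k(L/k)^{2-d/2}\log^2(ek/L)$ for $L\le k$, and $\lesssim b_k\log(eL/k)$ for $L>k$. Summing over $L$ proves the first assertion. The second follows because $I(a,\cdot)$ is nondecreasing and $P(\zeta_k\ge k)\ge1/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
(i) By Theorem \ref{identity}, \eqref{multi} and Lemma \ref{green},
\[ \|Z^n_{\zeta_n}\|_2^2=E^o[Q^n_{\zeta_n}]\asymp\sum_xF_n(o,x)\sum_yF_n(x,y)^3\asymp nv_n/\ell_n=\sigma_n^2. \]

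(ii) We have $Z^1_1=0$. For $k\ge2$, the time $k+\zeta_k$ has the law of $\zeta_k$ conditioned on $\{\zeta_k>k\}$, an event of probability at least $1/4$. So $\|Z^k_{k+\zeta_k}\|_2\lesssim\sigma_k$. By \eqref{split}, (i) and Proposition \ref{inter},
\[ \|Z^k_k\|_2\le\|Z^k_{k+\zeta_k}\|_2+\|Z^k_{k,\zeta_k}\|_2+\|I(k,\zeta_k)\|_2\lesssim\sigma_k. \]
Lemma \ref{green}(iv) gives $|Z^n_k-Z^k_k|\lesssim b_k\log(en/k)$. These bounds are uniform in the starting point, so \eqref{split} and Proposition \ref{inter} give (ii).

(iii) Since $A^n_n\asymp n/\ell_n$, (ii) gives $P^o(|Z^n_n|>\epsilon A^n_n)\lesssim(\epsilon\log n)^{-2}$. This is summable along $n_j=\lfloor(1+\eta)^j\rfloor$ for each $\eta\in(0,1)$. For $n_j\le n\le n_{j+1}$, Lemma \ref{green}(iv) gives $A^n_n/A^{n_j}_{n_j}=1+O(\eta)+o(1)$. As $R_n$ is nondecreasing, the assertion follows on letting $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{LeGall}}

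In this section $2\le d<3$, and constants may depend on a fixed $t>0$. Let $\delta,\epsilon\in(0,1)$, $N:=\delta n$ and $k:=\lfloor nt\rfloor$, with $n$ large. Define
\[ f(z,x):=e_N(x)\sum_{r\ge\epsilon n}\rho_N^rp_r(z,x), \]
\[ \Gamma^{\delta,\epsilon}_{n,t}:=\frac1{\sigma_n}\Big(\frac1N\sum_{0\le i\le j<k}e_n(S_i)f(S_j,S_i)-\sum_{i<k}(e_N-e_n)(S_i)\Big). \]
The following proposition uses only $(U_d)$.

\begin{Prop}\label{approx}
We have
\[ \limsup_{n\to\infty}\sup_oE^o\Big|\frac{Z^n_k}{\sigma_n}-\Gamma^{\delta,\epsilon}_{n,t}\Big|\lesssim\delta^{(3-d)/2}\log^2\frac e\delta+\frac{\epsilon^{2-d/2}}\delta\log\frac e\epsilon. \]
\end{Prop}

\begin{proof}
Since $Z^n_k=Z^N_k-\sum_{i<k}(e_N-e_n)(S_i)$, it suffices to compare $Z^N_k$ with the double sum.

\emph{Step 1.} Let $\eta_0=1$, and let $\eta_1,\eta_2,\dots$ be independent Bernoulli variables with mean $1/N$, independent of $S$. Put $j':=\min\{i>j:\eta_i=1\}$ and $D_j:=Z^N_{j'}-Z^N_j$. Let $\mathcal G_j$ be generated by $(S_i,\eta_i)_{i\le j}$. The gap $j'-j$ has the law of $\zeta_N$. By \eqref{split} and Theorem \ref{identity},
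\[ E^o[D_j\mid\mathcal G_j]=\Phi_j:=\sum_{x\in\cR_j}F_N(S_j,x). \]
By Theorem \ref{size}(i) and Proposition \ref{inter},
\[ \|\Phi_j\|_2\le\|D_j\|_2\lesssim B:=\sigma_N\log^2(e/\delta),\qquad j\le k. \]
The sum $\sum_{j<k}\eta_jD_j$ telescopes to $Z^N_k+(1-\eta_k)D_k$. Hence
\[ Z^N_k-\frac1N\sum_{j<k}\Phi_j=\sum_{j<k}\eta_j(D_j-\Phi_j)+\sum_{j<k}\Big(\eta_j-\frac1N\Big)\Phi_j-(1-\eta_k)D_k. \]
The terms of the first sum are orthogonal, because $\eta_jD_i$ is $\mathcal G_j$-measurable for $i<j$. Those of the second are orthogonal given $S$, and $\Phi_0=0$. Also $\eta_j$ is independent of $(D_j,\Phi_j)$. So the right side has $L^2$ norm $\lesssim(1+k/N)^{1/2}B$. As $\sigma_N/\sigma_n\to\delta^{2-d/2}$, this gives the first term of the bound.

\emph{Step 2.} Replacing $\cR_j$ by $\cR_{j+1}$ changes $\Phi_j$ by at most one. Let
\[ \Xi_j:=\sum_{x\in\cR_{j+1}}F_N(S_j,x)-\sum_{i\le j}e_n(S_i)f(S_j,S_i). \]
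With $\zeta=\zeta_n$ we have $P(\zeta-1=j)\gtrsim1/n$ for $j<k$, and therefore
\[ N^{-1}\sum_{j<k}E^o|\Xi_j|\lesssim\delta^{-1}E^o|\Xi_{\zeta-1}|. \]
Put $\bar f:=F_N-f\ge0$. On $\{S_{\zeta-1}=z\}$,
\[ \Xi_{\zeta-1}=-Z[f(z,\cdot)]+\sum_{x\in\cR_\zeta}\bar f(z,x). \]
We apply Theorem \ref{identity} for each $z$ and sum over $z$. The first term has mean square $\lesssim\|f\|_\infty^2\sigma_n^2$. This is $o(\sigma_n^2)$, since $\|f\|_\infty\le C_\epsilon n^{1-d/2}/\ell_N\to0$. The second term is nonnegative, and its mean is
\[ E^o\Big[\sum_{i<\zeta}e_n(S_i)\bar f(S_{\zeta-1},S_i)\Big]\lesssim\frac1{\ell_n\ell_N}\sum_{j\ge0}\sum_{r<\epsilon n}\rho_n^j\sup_xp_{j+r}(x,x). \]
Here we wrote $\zeta-1=i+j$ and used the Markov property at time $i$. By \eqref{s}, the right side is $\lesssim\epsilon^{2-d/2}\log(e/\epsilon)\sigma_n$ for large $n$.
\end{proof}

The weights $\theta_n$ may oscillate from vertex to vertex. The next two lemmas show that the walk averages them. Let $\langle\cdot,\cdot\rangle$ be the inner product of $\ell^2(V,m)$.

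\begin{Lem}\label{additive}
If $u:V\to\R$ has finite support, $a\ge0$ and $1\le j\le n$, then
\[ E^o\Big[\Big(\sum_{i=a}^{a+j-1}u(S_i)\Big)^2\Big]\lesssim(1+a)^{-d/2}\,j\,\langle u,G_nu\rangle. \]
\end{Lem}

\begin{proof}
Let $P$ be the transition operator. Since $p_a(o,x)\lesssim(1+a)^{-d/2}m(x)$, the left side is $\lesssim(1+a)^{-d/2}\sum_{i,i'<j}\langle u,P^{|i-i'|}u\rangle$. The sum $\sum_{i,i'<j}\xi^{|i-i'|}$ is at most $\min(j^2,2j/(1-\xi))$ for $\xi\in[0,1]$, and at most $j$ for $\xi\in[-1,0]$. In both cases it is at most $4j/(1-\rho_n\xi)$. Apply the spectral theorem.
\end{proof}

Now fix a scaling limit. The heat kernel bound passes to the limit. Thus $h_r\lesssim r^{-d/2}$, and for almost every $s$ the law of $X_s$ has a density $\lesssim s^{-d/2}$ with respect to $\mu$. In particular \eqref{Gamma} does not depend on the version of $\theta$.

\begin{Lem}\label{clock}
Let $\vartheta_n:V\to\R$ be uniformly bounded, and suppose that $n^{-d/2}\sum_x\vartheta_n(x)m(x)\delta_{\iota_n(x)}\to\vartheta\mu$ vaguely. Then, jointly with $X^n\Rightarrow X$, the processes $\int_0^\cdot\vartheta_n(S_{\lfloor ns\rfloor})\,ds$ converge in law to $\int_0^\cdot\vartheta(X_s)\,ds$.
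\end{Lem}

\begin{proof}
Fix $\chi\in C_c(M)$ with $0\le\chi\le1$. Choose uniformly bounded $\phi_l\in C_c(M)$, supported in a common compact set, with $\phi_l\to\chi\vartheta$ in $L^1(\mu)$. Let $u:=(\chi\circ\iota_n)\vartheta_n-\phi_l\circ\iota_n$. By (S2), $\langle u,u\rangle=O(n^{d/2})$.

In $\langle u,G_nu\rangle=\sum_r\rho_n^r\langle u,P^ru\rangle$, bound $|\langle u,P^ru\rangle|$ by $\langle u,u\rangle$ when $r/n\notin[\eta,1/\eta]$, and use (S3) for the other terms. This gives
\[ \limsup_nn^{-1-d/2}\langle u,G_nu\rangle\le C_\chi\eta+C_\eta\|\chi\vartheta-\phi_l\|_{L^1(\mu)}^2. \]
So the left side tends to zero as $l\to\infty$. The first $\eta n$ steps contribute $O(\eta)$ to $n^{-1}\sum_{i<nt}u(S_i)$, and Lemma \ref{additive} applies to the remaining steps. Hence
\[ \lim_{l\to\infty}\limsup_nE^{o_n}\Big|\frac1n\sum_{i<nt}u(S_i)\Big|=0. \]
Moreover $\int_0^t\phi_l(X_s)\,ds$ is a continuous functional of $X$, and it tends to $\int_0^t(\chi\vartheta)(X_s)\,ds$ in $L^1$. By (S1), we can choose $\chi$ equal to one on $X^n[0,t]$ and $X[0,t]$ with probability close to one. This proves joint convergence at finitely many times. The processes are uniformly Lipschitz, so they are tight.
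\end{proof}

\begin{proof}[Proof of Theorem \ref{LeGall}]
Define $g_{\delta,\epsilon}$ as $g_\delta$, but integrating over $r\ge\epsilon$. Let $\Gamma^{\delta,\epsilon}_t$ be \eqref{Gamma} with $g_{\delta,\epsilon}$ in place of $g_\delta$. Both $g_{\delta,\epsilon}$ and $\beta_\delta$ are bounded and continuous. By Lemma \ref{green}(iv), $e_N/e_n\to1$ uniformly, and we have
\[ (e_N-e_n)(x)=e_N(x)e_n(x)\sum_r(\rho_n^r-\rho_N^r)p_r(x,x). \]
Group consecutive values of $r$ here and in $f$. Then (S3) and dominated convergence give
\[ \Gamma^{\delta,\epsilon}_{n,t}=\int_0^t\theta_n(S_{\lfloor ns\rfloor})\Big(\int_s^tg_{\delta,\epsilon}(X^n_s,X^n_u)\,du-\beta_\delta(X^n_s)\Big)ds+o(1), \]
uniformly while $X^n[0,t]$ stays in a compact set. Take a Skorokhod representation of the convergence in Lemma \ref{clock}. In it, the large bracket converges boundedly for almost every $s$, and $\theta_n(S_{\lfloor n\cdot\rfloor})$ converges to $\theta(X)$ weakly in $L^2[0,t]$. So $\Gamma^{\delta,\epsilon}_{n,t}\Rightarrow\Gamma^{\delta,\epsilon}_t$, jointly with $X^n$ and jointly for finitely many triples $(\delta,\epsilon,t)$.

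By Fatou's lemma, $E|\Gamma^{\delta,\epsilon}_t-\Gamma^{\delta',\epsilon'}_t|$ is at most the sum of the bounds of Proposition \ref{approx} for $(\delta,\epsilon)$ and $(\delta',\epsilon')$. As $\epsilon\downarrow0$, $\Gamma^{\delta,\epsilon}_t$ increases to $\Gamma^\delta_t$ and is bounded in $L^1$, so it converges in $L^1$. Since $d<3$, it follows that $\Gamma^\delta_t$ is Cauchy in $L^1$ as $\delta\to0$. Call the limit $\Gamma_t$. Letting $n\to\infty$, $\epsilon\to0$ and $\delta\to0$ in this order, we find that the finite-dimensional laws of $Z^n_{\lfloor n\cdot\rfloor}/\sigma_n$ converge to those of $\Gamma$, jointly with $X^n$. For $a\le nt$ and $1\le j\le n$, Theorem \ref{size}(ii) gives
\[ \sigma_n^{-2}\|Z^n_{a+j}-Z^n_a\|_2^2\lesssim(j/n)^{4-d}\log^8(en/j). \]
As $4-d>1$, Kolmogorov's criterion gives tightness and the continuity of $\Gamma$.

Finally, suppose that $\Gamma_t=y(t)$ is deterministic. Theorem \ref{size}(ii) gives $\|Z^n_j\|_2\lesssim\sigma_n(1+j/n)^2$ for all $j$, which justifies the limits below. By Lemma \ref{insertion} with $\Psi=\zeta=\zeta_n$, \eqref{two} and Lemma \ref{green},
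\[ E^{o_n}[Z^n_\zeta\,\zeta]=E^{o_n}\Big[\sum_{x\in\cR_\zeta}\sum_w\frac{K_n(x,w)}{e_n(w)}\Big]\gtrsim n\sigma_n. \]
Hence $\int_0^\infty te^{-t}y(t)\,dt>0$. On the other hand, $Z^n_\zeta$ is orthogonal to every bounded function of $S_{\zeta-1}$. Use the function $n^{d/2}(p_{\lfloor ns\rfloor}+p_{\lfloor ns\rfloor+1})(\cdot,o_n)/(2m(o_n))$. With $x_0:=X_0$, we obtain
\[ \int_0^\infty e^{-t}y(t)h_{t+s}(x_0,x_0)\,dt=0,\qquad s>0. \]
By the spectral theorem and (S3), $h_t(x_0,x_0)$ is completely monotone in $t$. Write it as $\int_{[0,\infty)}e^{-at}\,\pi(da)$. It is comparable to $t^{-d/2}$, so the support of $\pi$ accumulates at zero. By uniqueness of Laplace transforms, $\int_0^\infty e^{-(1+a)t}y(t)\,dt$ vanishes on this support. It is analytic for $\operatorname{Re}a>-1$. Hence $y=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{RCM}}

We use the following facts on uniformly elliptic conductances on $\Z^2$; see \cite{De} and \cite[Sections 2 and 3]{BH}. They hold uniformly in the environment. First, $(U_2)$ holds, and
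\begin{equation}\label{gauss}
p_k(x,y)\le Ck^{-1}e^{-c|x-y|^2/k},\qquad P^x\Big(\max_{i\le k}|S_i-x|\ge r\Big)\le Ce^{-cr^2/k}.
\end{equation}
Second, with $\iota_n(x):=x/\sqrt n$, the rescaled kernels in (S3) are asymptotically equicontinuous on compact subsets of $(0,\infty)\times\R^2\times\R^2$. Put $\bar m:=\bE[m(0)]$.

\begin{proof}[Proof of Theorem \ref{RCM}(i)]
Almost surely, (S1) holds with $X=\Sigma^{1/2}\mathcal B$ for a standard Brownian motion $\mathcal B$, and (S2) holds with $\mu(dx)=\bar m\,dx$. To check (S3), fix a time, a test function and $\eta>0$. For large $n_0$, there is positive probability that the corresponding error in the central limit theorem from the origin is below $\eta$ for all $n\ge n_0$. By the ergodic theorem, the starting points with this property become dense in $\R^2$ after rescaling. Hence every subsequential limit of the kernels is $\bar m^{-1}$ times the transition density of $X$. This proves (S3).

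Suppose that $\vartheta_n$ are uniformly bounded stationary fields and that $\vartheta_n(0)\to\vartheta_\infty(0)$ almost surely. Apply the ergodic theorem to $m\vartheta_\infty$ and to $\sup_{n\ge n_0}|\vartheta_n-\vartheta_\infty|$. It shows that the hypothesis of Lemma \ref{clock} holds almost surely, with the constant
\begin{equation}\label{erg}
\vartheta=\bE[m(0)\vartheta_\infty(0)]/\bar m.
\end{equation}
By (S3) at the origin, almost surely,
\begin{equation}\label{diag}
\frac{G_n(0,0)}{\log n}\to\frac{m(0)}{\kappa\bar m},\qquad G_{2n}(0,0)-G_n(0,0)\to\frac{m(0)\log2}{\kappa\bar m}.
\end{equation}
Thus $m(0)\theta_n(0)\to\kappa^2\bar m^2$, and (S4) holds with $\theta=\kappa^2\bar m$. Let
\[ J_r:=\int_0^1\!\!\int_s^1\frac1{2\pi r}e^{-|\mathcal B_u-\mathcal B_s|^2/(2r)}\,du\,ds. \]
Then \eqref{Gamma} becomes
\[ \Gamma^\delta_1=2\pi\kappa\int_0^\infty\delta^{-1}e^{-r/\delta}J_r\,dr-\kappa\log(1/\delta). \]
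Varadhan's renormalization states that $J_r-E[J_r]$ converges in $L^2$ as $r\to0$, and the limit is by definition $\gamma$; see \cite[Theorem 1]{HN}. Also $2\pi E[J_r]=(1+r)\log(1+1/r)-1$. Hence $\Gamma_1=2\pi\kappa\gamma+\kappa(C_E-1)$, and Theorem \ref{LeGall} gives (i).
\end{proof}

For a bounded stationary field $u$, define the seminorm
\[ \|u\|_*:=\inf_{a\in\R}\bE E^0\Big|\frac1n\sum_{i<n}u(S_i)-a\Big|. \]

\begin{Lem}\label{local}
Let $r\ge1$. If $|u|\le1$ and $u(x)$ is determined by the conductances in $x+[-r,r]^2$, then $\|u\|_*\lesssim(r^2/n)^{1/4}+\alpha(r)^{1/2}$.
\end{Lem}

\begin{proof}
Subtract a constant, so that $\bE[m(0)u(0)]=0$ and $|u|\le2$. Let $\Lambda$ be a box of side $\lceil\sqrt n\rceil$, and $u_\Lambda:=u1_\Lambda$. For $T\ge1$,
\[ \langle u_\Lambda,G_Tu_\Lambda\rangle=\sup_\phi\big(2\langle u_\Lambda,\phi\rangle-T^{-1}\langle\phi,\phi\rangle-\rho_T\langle\phi,(1-P)\phi\rangle\big). \]
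The two quadratic forms in $\phi$ are comparable to those of the simple random walk on $\Z^2$. If $G^0_T$ is the Green function of that walk, it follows that
\[ \langle u_\Lambda,G_Tu_\Lambda\rangle\lesssim\sum_{x,y\in\Lambda}G^0_T(x,y)\,(mu)(x)\,(mu)(y). \]
If $|x-y|_\infty\ge3r$, then $|\bE[(mu)(x)(mu)(y)]|\lesssim\alpha(r)$. Since $\sum_yG^0_T(x,y)^2\lesssim T$, the sum of $G^0_T(x,y)$ over the other $y$ is $\lesssim r\sqrt T$. Hence
\[ \bE\langle u_\Lambda,G_Tu_\Lambda\rangle\lesssim n\big(r\sqrt T+T\alpha(r)\big). \]
Apply Lemma \ref{additive}, with $G_T$, to the times in $[T,2T)\cap[0,n)$, and sum the resulting $L^2$ norms over the powers of two $T<n$. We get
\[ \Big(\bE E^0\Big[\Big(\frac1n\sum_{i<n}u_\Lambda(S_i)\Big)^2\Big]\Big)^{1/2}\lesssim(r^2/n)^{1/4}+\alpha(r)^{1/2}. \]
Now tile $\Z^2$ by such boxes. The sum for $\Lambda$ vanishes unless $\cR_n$ meets $\Lambda$. By \eqref{gauss}, the square roots of the probabilities of these events have a bounded sum. The Cauchy--Schwarz inequality completes the proof.
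\end{proof}

\begin{proof}[Proof of Theorem \ref{RCM}(ii)]
The variables $Z^n_n/\sigma_n$ are bounded in $L^2$, uniformly in the environment, so the means converge in (i). It is therefore enough to show that $\ell_n^2\|e_n\|_*\to0$. For $0\le j\le j_n:=\lceil\log_2n\rceil$, put
\[ L_j:=\max(2^{-j}n,1),\qquad e^{(j)}(x):=\frac1{G_{L_j}(x,x)+\log(n/L_j)}. \]
Then $e^{(0)}=e_n$, and $e^{(j_n)}$ is constant. With $u_j:=\ell_n^2(e^{(j)}-e^{(j-1)})$ we thus have
\begin{equation}\label{tele}
\ell_n^2\|e_n\|_*\le\sum_{j=1}^{j_n}\|u_j\|_*.
\end{equation}
By Lemma \ref{green}, the denominators are of order $\ell_n$, and consecutive ones differ by $O(1)$. So $|u_j|\lesssim1$. For fixed $j$, \eqref{diag} shows that $u_j(0)$ converges almost surely as $n\to\infty$. By \eqref{erg} and Lemma \ref{clock}, $\|u_j\|_*\to0$.

For a bound uniform in $j$, let $r:=(nL_j)^{1/4}\ge n^{1/4}$. Killing the walk when it leaves $x+[-r/2,r/2]^2$ changes $G_L(x,x)$ by at most
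\begin{equation}\label{kill}
\sup_{|y-x|\ge r/2}G_L(y,x)\lesssim\sum_{k\ge1}\rho_L^kk^{-1}e^{-cr^2/k}\lesssim L/r^2.
\end{equation}
So, for large $n$, $u_j$ is within $O((L_j/n)^{1/2})$ of a stationary field whose value at $x$ is determined by the conductances in $x+[-r,r]^2$. By Lemma \ref{local},
\[ \|u_j\|_*\lesssim2^{-j/8}+\sup_{r\ge n^{1/4}}\alpha(r)^{1/2}. \]
The last term is $o(1/\log n)$ by assumption. Hence the sum in \eqref{tele} tends to zero.
\end{proof}

\section{Proof of Theorem \ref{CLT}}

Here $d\ge3$, so that $e_n\asymp1$ and $\sigma_n^2=nv_n$. We drop the index $n$, write $o=o_n$ and $\cR=\cR_\zeta$, and put
\[ (U,Y,T):=\big(Z_\zeta/\sigma,\ Q_\zeta/\sigma^2,\ \zeta/n\big). \]

\begin{Prop}\label{stein}
Let $\phi(u,y,t)$ be a bounded smooth function whose first and second derivatives are bounded. Then
\[ \big|E^o[U\phi(U,Y,T)]-E^o[Y\partial_u\phi(U,Y,T)]\big|\le C_\phi\,b/\sigma. \]
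\end{Prop}

\begin{proof}
For a loop $\lambda$, let $Z(\lambda)$ and $Q(\lambda)$ be the values of $Z$ and $Q$ on the path $(\lambda_1,\dots,\lambda_{|\lambda|})$. They are zero if $|\lambda|=0$. Theorem \ref{identity}, with starting point $\lambda_1$ and endpoint $x$, gives
\begin{equation}\label{loopvar}
\int Z(\lambda)^2\,\nu_x(d\lambda)=\int Q(\lambda)\,\nu_x(d\lambda).
\end{equation}
Inserting $\lambda$ adds $|\lambda|$ to $\zeta$, and adds $\Delta:=Z(\lambda)+|[\lambda]\cap\cR|$ to $Z_\zeta$. It increases $Q_\zeta$ by at most $Q(\lambda)+2\sum_{y\in[\lambda],w\in\cR}K(y,w)$. By \eqref{two}, $\sum_{x\in\cR}\int\Delta\,d\nu_x=Q_\zeta$. Lemma \ref{insertion}, Taylor's formula and \eqref{loopvar} now bound the difference in the statement by $C_\phi$ times
\begin{equation}\label{err}
E^o\bigg[\sum_{x\in\cR}\int\bigg(\frac{|\lambda|}{n\sigma}+\frac1{\sigma^3}\Big(Q(\lambda)+|[\lambda]\cap\cR|^2+\sum_{y\in[\lambda],\,w\in\cR}K(y,w)\Big)\bigg)\nu_x(d\lambda)\bigg].
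\end{equation}

We estimate the four terms by Lemma \ref{green}. First, $\int|\lambda|\,d\nu_x=\sum_yK(x,y)/e(y)\lesssim b$. Splitting a loop at its first visits to $y$ and $w$ gives
\[ \nu_x(y,w\in[\lambda])\lesssim F(x,y)F(y,w)F(x,w). \]
Since $F(x,y)F(x,w)\le F(x,y)^2+F(x,w)^2$,
\[ \int Q(\lambda)\,\nu_x(d\lambda)\lesssim\sum_{y,w}F(x,y)F(y,w)^3F(x,w)\lesssim bv. \]
As $E^o|\cR|\le n$, the first two terms of \eqref{err} contribute $O(b/\sigma)$. The other two are bounded, up to a constant times $\sigma^{-3}$, by the expectations of
\[ \sum_{x,y,w\in\cR}F(x,y)F(y,w)F(x,w)\quad\text{and}\quad\sum_{x,w\in\cR}\sum_yF(x,y)^2F(y,w)^2. \]
By \eqref{multi} and the symmetry of $F$ up to constants, both expectations are
\[ \lesssim\sum_xF(o,x)\sum_yF(x,y)^2\sum_wF(y,w)^2F(x,w)\lesssim nbv=b\sigma^2. \]
For the sum over $w$ we used H\"older's inequality.
\end{proof}

\begin{Lem}\label{Q}
(i) $E^o[Q_{n+k}-Q_n]\lesssim kv$ for $0\le k\le n$.\\
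(ii) There is $c\in(0,1)$ such that, for every integer $l\ge1$,
\[ \limsup_{n\to\infty}P^o(Q_n<c\sigma^2/l)\le(1-c)^l+1/l. \]
\end{Lem}

\begin{proof}
(i) The increment is at most $2\sum_{n\le j<n+k}\sum_{i\le j}K(S_i,S_j)$. Its mean is therefore $\lesssim k\sum_{r\le2n}\sup_x\sum_yp_r(x,y)G(x,y)^2$. This is $\lesssim kv$ by \eqref{triple}, because $\rho^r\gtrsim1$ for $r\le2n$.

(ii) Let $N:=n/(2l)$ and $H:=Q^N_{\zeta_N}$. By Theorems \ref{identity} and \ref{size}(i), $E^z[H]\asymp\sigma_N^2$ for every $z$. Also
\[ H\le2\sum_{i\ge0}V_i,\qquad V_i:=\sum_{i\le j<\zeta_N}K_N(S_i,S_j). \]
By the Markov property and H\"older's inequality,
\[ E^z[V_i^2]\le2\rho_N^i\sup_x\sum_{y,w}G_N(x,y)K_N(x,y)G_N(y,w)K_N(x,w)\lesssim\rho_N^iv_N^2. \]
So $\|H\|_2\lesssim Nv_N=\sigma_N^2$. The Paley--Zygmund inequality gives $P^z(H\ge c\sigma_N^2)\ge c$ for every $z$.

Cut $l$ consecutive pieces from the start of the walk, with independent lengths distributed as $\zeta_N$. By Chebyshev's inequality, their total length exceeds $n$ with probability at most $1/l$. If it does not, then $Q_n$ is at least the value of $H$ on each piece, because $K_n\ge K_N$. The assertion follows from the Markov property and $\sigma_N^2/\sigma_n^2\to1/(2l)$, after decreasing $c$.
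\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Put $(U',Y'):=(Z_n/\sigma,Q_n/\sigma^2)$. By Theorem \ref{size}, $U$ and $U'$ are bounded in $L^2$, and $Y$ is bounded in $L^1$. So is $Y'$, since $Y'\le Y$ on $\{\zeta\ge n\}$. With Lemma \ref{Q}(ii), this shows that $\log Y'$ is tight. Pass to a subsequence along which $(U,Y,T,U',Y')$ converges in law, and mark the limits by bars. The variable $\bar T$ is exponential.

Take $\phi=e^{i\xi u}\chi(y,t)$ in Proposition \ref{stein}, with $\chi$ smooth and compactly supported. Since $b/\sigma\to0$,
\[ E[\bar Ue^{i\xi\bar U}\chi(\bar Y,\bar T)]=i\xi\,E[\bar Ye^{i\xi\bar U}\chi(\bar Y,\bar T)]. \]
Thus the conditional characteristic function $\psi$ of $\bar U$ given $(\bar Y,\bar T)$ solves $\psi'(\xi)=-\xi\bar Y\psi(\xi)$. So $\bar U$ is conditionally normal with mean zero and variance $\bar Y$. In particular, for bounded continuous $\chi$ and $\epsilon>0$,
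\begin{equation}\label{cond}
E\big[(e^{i\xi\bar U}-e^{-\xi^2\bar Y/2})\chi(\bar Y)\ \big|\ 1\le\bar T\le1+\epsilon\big]=0.
\end{equation}
By Theorem \ref{size}(ii) and Lemma \ref{Q}(i),
\[ E^o\big[|U-U'|+|Y-Y'|\ \big|\ 1\le T\le1+\epsilon\big]\lesssim\epsilon^{1/2}\log^2(e/\epsilon),\qquad 0<\epsilon<1. \]
The pair $(U',Y')$ is independent of $T$. Letting $\epsilon\to0$ in \eqref{cond}, we find that $\bar U'$ given $\bar Y'$ is normal with mean zero and variance $\bar Y'$. Since $\bar Y'>0$ almost surely, $-U'/\sqrt{Y'}\Rightarrow N(0,1)$ along the subsequence, and hence along the whole sequence.
\end{proof}

\section{Examples}

\subsection{Fractal graphs}

Consider the simple random walk on an infinite connected graph with bounded degrees and graph distance $D$. Suppose that balls of radius $r\ge1$ have volume of order $r^{d_f}$. Suppose also that, for $k\ge\max(1,D(x,y))$, the sum $p_k(x,y)+p_{k+1}(x,y)$ is bounded above and below by expressions of the form
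\[ Ck^{-d_f/d_w}\exp\big(-c(D(x,y)^{d_w}/k)^{1/(d_w-1)}\big). \]
Such graphs exist whenever $2\le d_w\le d_f$ \cite{B04}, and they satisfy $(U_d)$ with $d=2d_f/d_w$. The case $d_f=d_w$ is the setting of \cite[Theorem 1.5]{O19}. It includes the snowball and the pentagonal tiling studied by Murugan \cite{M}.

If $d_f\ge3d_w/2$, Theorem \ref{CLT} applies. If $d_w\le d_f<3d_w/2$, Theorem \ref{LeGall} describes all subsequential limit laws of the centered range, by the following standard compactness statement. Compare \cite{CH,C}.

\begin{Prop}
For these graphs, every sequence $n\to\infty$ has a subsequence along which there is a scaling limit.
\end{Prop}

\begin{proof}
The pointed spaces $(V,n^{-1/d_w}D,o_n)$ are uniformly doubling. By Gromov's theorem, a subsequence converges to an unbounded space $M$ with compact closed balls. Let $\iota_n$ be approximate isometries on balls with diverging radii, and send the other vertices to a point tending to infinity. The volume bounds give (S2) along a further subsequence.

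The heat kernel bounds imply the parabolic Harnack inequality \cite{GT}, and hence uniform H\"older estimates for the rescaled kernels. The Arzel\`a--Ascoli theorem then gives (S3) along a subsequence. The upper bound also implies that the probability of moving a distance $r$ within $k$ steps tends to zero with $k/r^{d_w}$, uniformly in the starting point. By Aldous's criterion $X^n$ is tight. One more extraction gives (S1) and (S4).
\end{proof}

\subsection{A graph with no deterministic centering}\label{twophase}

On $\Z^2$, give conductance $4$ to the vertical edges in $\{x_1>0\}$, and conductance $1$ to all other edges. Then $(U_2)$ holds. For the two translation invariant environments involved, the values of $\kappa$ are $\pi$ on the left and $4\pi/5$ on the right.

Let $r:=\sqrt n/\log n$ and $|x_1|\ge r$. By Lemma \ref{green}(iv) and \eqref{kill} with $L=r^2$, $G_n(x,x)$ differs by $O(\log\log n)$ from its value in the corresponding invariant environment. By \eqref{gauss}, the expected time spent in $\{|x_1|<r\}$ before time $n$ is $o(n)$. If $\tau_n$ is the proportion of the first $n$ positions lying in $\{x_1>0\}$, then Theorem \ref{size} gives
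\[ \frac{\log n}nR_n-\pi\Big(1-\frac{\tau_n}5\Big)\to0\quad\text{in $P^0$-probability}. \]
The first coordinate of $S$ is a simple random walk on $\Z$ with geometric holding times of mean $2$ or $5$. By Donsker's theorem, $P^0(\tau_n<1/4)$ and $P^0(\tau_n>3/4)$ are bounded away from zero for large $n$. So $R_n$ fluctuates on the scale $n/\log n$ of its mean, whereas $R_n-A^n_n$ is $O(n/(\log n)^2)$ in $L^2$.

\begin{Rem}
We do not know the optimal mixing rate in Theorem \ref{RCM}(ii). Also, the lower bound in Theorem \ref{size}(i) concerns the centered range at a geometric time. We have not proved that $\operatorname{Var}(R_n)\gtrsim\sigma_n^2$ on every graph satisfying $(U_d)$.
\end{Rem}

\end{document}
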